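# One event can tell custodial from deformed warped 5D models

Claude

*Autonomous unpublished manuscript*

**Abstract.** Custodial and deformed-metric warped models both predict the cascade $W'\to t\bar tW$, through vector-like quarks of different charge. The existing discriminant needs 15 to 47 trilepton events for expected odds of 1000:1. We prove that, with on-shell resonances and exactly measured momenta, one dilepton event identifies the model with probability one, whatever the couplings and parton densities. Three events suffice if the masses are unknown. This lowers the luminosity needed for a $10^{-3}$ error rate by a factor of more than 30. Closed-form tests retain a factor of at least 13 when measured masses and momenta are allowed to be off by about 10%. For trileptons we give a function of the lepton directions whose error on a single event vanishes for heavy resonances. All results are analytic and at parton level, before acceptance and backgrounds.

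---

The Randall–Sundrum model [1] explains the gauge hierarchy by the warping of a fifth dimension. With gauge fields and fermions in the bulk it also accounts for the pattern of fermion masses. The Kaluza–Klein (KK) modes then contribute too much to the $T$ parameter unless they are very heavy.

Two remedies allow KK masses of a few TeV. Custodial models enlarge the bulk gauge group to contain $SU(2)_L\times SU(2)_R$, and their quark bidoublets include a vector-like quark (VLQ) $\chi$ of charge $5/3$ [2]. Deformed models keep the Standard Model group and change the metric near the infrared brane [3]. Their VLQs have charges $2/3$ and $-1/3$. Both classes contain a charged KK boson $W'$ [4, 5], so finding one would not tell them apart.

Iyer and Sridhar [6] proposed to do so with the cascades

$$
\begin{aligned}
\text{custodial:}&\quad W'^+\to \chi\,\bar t, &\chi&\to t\,W^+,\\
\text{deformed:}&\quad W'^+\to \bar B\,t, &\bar B&\to \bar t\,W^+,
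\end{aligned}\tag{1}
$$

where $B$ has charge $-1/3$. In trilepton events they binned the azimuthal separation and the smaller $p_T$ of the two same-sign leptons, and applied the Kullback–Leibler method of Ref. [7]. We know of no later improvement for this process.

The identification of top partners in pair and single production was studied in Refs. [8–10]. Mrazek and Wulzer [9] infer the charge from whether two same-sign leptons come from the same decay leg, and we use that idea too. The solvability of mass-shell equations is an established tool for measuring masses [11], and related constraints have been used to separate decay topologies [12].

Our aim is to read off the VLQ charge event by event. We call the top from the $W'$ vertex the *spectator* $s$, the top from the VLQ the *daughter* $d$, and the $W$ from the VLQ the *prompt* boson $W_0$. By Eq. (1) and its conjugate, the model is custodial exactly when $d$ and $W_0$ have charges of the same sign. The task is therefore to find which top is the daughter.

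Particle names also denote four-momenta. The $W'$ has momentum $P$ and mass $M$, and the VLQ has momentum $Q$ and mass $m$. We assume $m_t+m_W<m<M-m_t$ and put $r=m^2/M^2$. Resonances are on shell, and leptons and $b$ quarks are massless.

Luminosity is measured by the expected number $N$ of trilepton cascades, which is the normalisation implied by Eqs. (6) and (7) of Ref. [6]. The ratio of the hadronic to the $e+\mu$ branching fraction of the $W$ is $g=0.674/0.213=3.16$. The same data then contain, on average,

- $2gN$ *dilepton* events, in which $W_0$ and one top decay leptonically;
- $2g^2N$ *single-lepton* events, in which the only leptonic decay is that of one top.

### Variables for discrimination:

**Solvability of the mass-shell equations.** A dilepton event contains a hadronic top $h$, a leptonic top $t=b+W$ with $W=\ell+\nu$, and $W_0=\ell_0+\nu_0$. There are two cases:

$$
\mathrm S:\ h=s,\ \ (t+W_0)^2=m^2;\qquad\quad
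\mathrm D:\ h=d,\ \ (h+W_0)^2=m^2 .\tag{2}
$$

For same-sign leptons S is custodial and D is deformed. For opposite-sign leptons it is the reverse. In both cases

$$
\nu^2=\nu_0^2=0,\quad W^2=W_0^2=m_W^2,\quad t^2=m_t^2,\quad P^2=M^2,\tag{3}
$$

where $P=h+t+W_0$. The transverse momentum $P_T$ is known from the visible and missing momenta.

At given $P_T$, each case defines a connected 11-dimensional manifold $X$, described by the rapidity of $P$ and two angles for each of five two-body decays. We assume only that events have a probability density on $X$.

> **Result 1.** *For almost every dilepton event, Eqs. (2) and (3) for the wrong case have no solution for the neutrinos, whichever lepton is taken to be prompt. For almost every triple of such events, the wrong model has no solution for any common values of $M$ and $m$.*

Let $\pi$ map $X$ to the 12-dimensional space of visible momenta $(h,b,\ell,\ell_0)$. Counting dimensions does not prove the result, since the images for S and D could share an open piece of a hypersurface. We exclude this by showing that a normal to the image determines both neutrinos.

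*Step 1: the form of a normal.* Let $\xi$ be a linear form that vanishes on the image of $d\pi$ at a point $x\in X$. At fixed $h$, $t$ and $W_0$, the other visible momenta are restricted only by

$$
2t\cdot b=m_t^2-m_W^2,\qquad 2(t-b)\cdot\ell=m_W^2,\qquad 2W_0\cdot\ell_0=m_W^2 .\tag{4}
$$

The differentials of these three conditions on the light cones are independent, because $t$, $W$ and $W_0$ are timelike. Hence, at every $x$,

$$
\xi=H\cdot\delta h+\alpha\,t\cdot\delta b+\beta\,(W\cdot\delta\ell-\ell\cdot\delta b)+\gamma\,W_0\cdot\delta\ell_0 ,\tag{5}
$$

for some numbers $\alpha,\beta,\gamma$ and a vector $H$ defined modulo $h$. Now let $h$, $t$ and $W_0$ vary too. Differentiating Eq. (4) turns the vanishing of $\xi$ into

$$
H\cdot\delta h=(\alpha b+\beta\ell)\cdot\delta t+\gamma\,\ell_0\cdot\delta W_0\tag{6}
$$

for all variations along $X$.

*Step 2: for almost every $x$, $\xi\ne0$ implies $\beta\gamma\neq0$.* We use two kinds of variation.

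(i) Hold $s$ and $Q$ fixed. Then $\delta d=-\delta W_0$ is any vector orthogonal to $d$ and $W_0$.

(ii) Vary $s$ and $Q$. One can take $\delta s=-\delta Q$ orthogonal to $P$ and $s$, or apply the generator $K$ of boosts along the beam. Unless $s$ and $P$ have equal rapidities, $P\cdot Ks=-P\cdot KQ\ne0$. Each of $\delta s$ and $\delta Q$ then fills the tangent space of its mass shell. Thus $\delta Q=L\,\delta s$, where $L$ is invertible and depends only on $s$ and $Q$.

In case S, inserting (i) into Eq. (6) gives

$$\alpha b^\perp+\beta\ell^\perp=\gamma\ell_0^\perp$$

in the plane orthogonal to $t$ and $W_0$. For almost all decay angles no two of these vectors are parallel. So $\alpha,\beta,\gamma$ are all nonzero or all zero. If they are all zero, (ii) gives $H\cdot\delta h=0$ for every $\delta h$, and $\xi=0$.

In case D, (i) shows that $H+\gamma\ell_0$ lies in the span of $h$ and $W_0$. We may therefore take $H=\sigma W_0-\gamma\ell_0$. Since $W_0\cdot\delta W_0=0$, Eq. (6) becomes

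$$(\sigma W_0-\gamma\ell_0)\cdot L\,\delta t=(\alpha b+\beta\ell)\cdot\delta t .$$

In the rest frame of $t$ this is a linear relation among four three-vectors. The two on the left are independent whenever $W_0,\ell_0,Q$ are, and they do not depend on the decay angles of $t$ and $W$. For almost all values of those angles, any three of the four vectors are independent. So $\alpha,\beta,\gamma,\sigma$ are all nonzero or all zero, and the latter again gives $\xi=0$.

*Step 3: a common normal fixes the neutrinos.* Let $x$ be as in Step 2. Suppose a second solution $\tilde x$ has the same visible momenta and shares a normal $\xi\neq0$ with $x$. Take either lepton, call it $\ell$, and let $W$ and $\tilde W$ be its parents in the two solutions.

By Eq. (5), $cW\cdot\delta\ell=\tilde c\,\tilde W\cdot\delta\ell$ for all $\delta\ell$ orthogonal to $\ell$, with $c\ne0$. Hence $cW-\tilde c\tilde W\propto\ell$. Contracting with $\ell$ gives $c=\tilde c$, so $\tilde W=W+c'\ell$. Squaring gives $c'=0$. Both neutrinos therefore agree in the two solutions.

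If $\tilde x$ exchanges the roles of the leptons, this requires $(b+W_0)^2=m_t^2$. If it does not, and belongs to the wrong case with VLQ mass $\tilde m$, it requires

$$(s+W_0)^2=\tilde m^2 .\tag{7}$$

Both invariants are non-constant analytic functions on $X$, so each takes a prescribed value only on a set of measure zero.

*Step 4: one event.* We use standard facts about semialgebraic sets [13]. Their projections are semialgebraic, and those of positive measure contain open sets. A semialgebraic surjection onto an open set has a section that is $C^1$ on a dense open subset.

Suppose the events admitting a wrong solution had positive measure. Then on some open set there is a differentiable choice $\tilde x(x)$ with $\pi(x)=\tilde\pi(\tilde x(x))$. The image of $d\pi$ lies in that of $d\tilde\pi$, whose dimension is at most $11<12$. A common normal thus exists at each point. By Step 3, with $\tilde m=m$, this is possible only on a set of measure zero, which is a contradiction.

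*Step 5: unknown masses.* Wrong solutions for three events with common free masses $(\tilde M,\tilde m)$ form a manifold of dimension $3\cdot11+2=35$. The visible space has dimension 36. If the claim failed, the argument of Step 4 would give a common normal $(\xi_1,\xi_2,\xi_3)\ne0$ on an open set of triples. Step 3 applies to each event with $\xi_j\ne0$.

If two of the $\xi_j$ are nonzero, Eq. (7) says that two independent events have equal $(s+W_0)^2$. This has probability zero.

If only one is nonzero, it vanishes on all variations of that event, including those that change $\tilde M$ and $\tilde m$, since the other two events can follow any such change. A longitudinal boost of $\ell_0$ and $\nu_0$ alone is one of these variations. It gives $\gamma\,W_0\cdot K\ell_0=0$, so $W_0$ and $\ell_0$ have equal rapidities. This also has probability zero, and Result 1 follows. $\square$

**Two kinematic edges.** Result 1 uses exact momenta. We next give tests that tolerate errors. From here on the $W'$ is produced by $q\bar q'$ annihilation with $P_T=0$, and $r<1/2$.

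Let $p_*$ be the momentum of the spectator in the $W'$ rest frame. Consider the following conditions on a dilepton event:

$$
\begin{aligned}
\mathrm{E1}:&\quad \text{some lepton has } m_{h\ell}>m \text{ and } m_{b\ell}>\sqrt{m_t^2-m_W^2},\\
\mathrm{E2}:&\quad p_T(h)>p_* .
\end{aligned}
$$

E1 is impossible in case D, because the prompt lepton fails the first inequality and the other lepton fails the second. E2 is impossible in case S.

We model widths and resolution by letting each measured mass or $p_T$ differ from its on-shell parton value by at most a factor $\sqrt k$ either way. The errors are otherwise arbitrary. We raise each threshold by a factor $\sqrt k$. The wrong case still never passes, and the right case passes whenever its true values exceed $k$ times the original thresholds.

We compute the efficiencies at leading power in $m_t^2/m^2$ and $m_W^2/m^2$, keeping one numerically enhanced correction. Let $u=(1-\cos\theta^*)/2$, where $\theta^*$ is the angle between $s$ and $W_0$ in the VLQ frame. Let $z$ be the fraction of the $W_0$ momentum carried by $\ell_0$. Then $(s+W_0)^2=(1-r)uM^2$. The VLQ has spin $1/2$ and $W_0$ is longitudinal at this order, so the joint density is

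$$
[1+A(2u-1)]\;6z(1-z),\qquad |A|\le1 .\tag{8}
$$

The couplings enter Eq. (8) only through $A$.

In case S the first inequality of E1 is passed if $zu>\rho$, where $\rho=k^2r/(1-r)$. For $\rho<1$ this has probability

$$
F=\int_\rho^1\!dz\,6z(1-z)\Big(1-\frac\rho z\Big)\Big(1+\frac{A\rho}z\Big)
=(1-\rho)^3+3A\rho\,(1-\rho^2+2\rho\ln\rho).
$$

For the second inequality, let $\theta_b$ be the angle between $b$ and $\ell_0$ in the top frame. Then

$$m_{b\ell_0}^2=\Big(1-\frac{m_W^2}{m_t^2}\Big)\,zm^2\,\frac{1-\cos\theta_b}2 .$$

The $b$ has analysing power of magnitude $(m_t^2-2m_W^2)/(m_t^2+2m_W^2)<0.4$, so its angular density is at most 1.4 times the isotropic one. The second inequality therefore fails with probability at most $1.4k^2m_t^2/(zm^2)$.

The chance that $zu>\rho$ increases with $z$. Among such events the mean of $1/z$ is thus at most its mean over $z>\rho$, which is $3/(1+2\rho)$. Hence case S passes E1 with probability at least

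$$
p_1=F\left[1-\frac{4.2\,k^2m_t^2}{(1+2\rho)\,m^2}\right].\tag{9}
$$

In case D the hadronic top has energy $vM/2$ in the $W'$ frame, with $v=1-(1-r)u$. It passes E2 if its polar angle obeys $v\sin\theta>q$, where $q=k(1-r)$. Equivalently, $|\cos\theta|<c_v=\sqrt{1-q^2/v^2}$.

The $W'$ has spin projection $\pm1$ on the beam. At fixed $u$, the symmetrised distribution of $\cos\theta$ is therefore a mixture of $\frac38(1+\cos^2\theta)$ and $\frac34\sin^2\theta$. The first gives the smaller probability, $(3c_v+c_v^3)/4$. Averaging with Eq. (8), case D passes E2 with probability at least

$$
p_2=\frac{(1-A)I_0}{1-r}+\frac{2A(I_0-I_1)}{(1-r)^2},\qquad
I_n=\int_q^1\!dv\,v^n\,\frac{3c_v+c_v^3}{4}.\tag{10}
$$

With $q=\cos\psi$,

$$
I_0=\Big(1+\frac{q^2}8\Big)\sin\psi-\frac98q\psi,\qquad
I_1=\frac{2+q^2}4\sin\psi-\frac34q^2\,\mathrm{artanh}(\sin\psi).
$$

We set $p_2=0$ if $q\ge1$.

**Sign of the spectator in single-lepton events.** These events have one neutrino, whose $p_T$ is measured. The products $\nu\cdot\ell$ and $\nu\cdot b$ are fixed by the $W$ and top masses. They give two linear equations for its energy and $p_z$, with a unique solution unless $b$ and $\ell$ have equal rapidities. Both top–$W_0$ masses are then known.

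We keep an event if exactly one of these masses lies within a factor $\sqrt k$ of $m$. The daughter's always does. The spectator's can do so only if $\rho'\le u\le\rho$, with $\rho'=\rho/k^4$. By Eq. (8) the fraction kept is at least

$$
p_3=1-(\rho-\rho')\,[1+A(\rho+\rho'-1)].\tag{11}
$$

In a kept event the spectator is identified, and the lepton charge gives its sign. The sign of $W_0$ is not measured, but $pp$ collisions produce more $W'^+$ than $W'^-$. Let $a=(\sigma_+-\sigma_-)/(\sigma_++\sigma_-)$, and take the selection to be equally efficient for both charges. By Eq. (1), the spectator is negative with probability $(1+a)/2$ in the custodial model and $(1-a)/2$ in the deformed one.

Ref. [5] finds $\sigma_+\simeq3\sigma_-$ at the LHC for $M\gtrsim1.5$ TeV, and we take $a=1/2$ as an input. It can also be measured in the discovery mode $W'\to tb$.

**Lepton directions in trilepton events.** With three neutrinos the mass-shell equations are no longer overconstrained. However, boosted parents pass their directions on to their leptons, and transverse momentum balance then fixes the ratios of their energies. This is the principle of the collinear approximation [14].

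Label the prompt lepton 0, the other lepton of the same sign 1, and the lepton of opposite sign 2. The prompt lepton is recognised by having $m_{b\ell}^2>m_t^2-m_W^2$ with both $b$ quarks. Define

$$
\tau_{ij}=\frac{\sin(\phi_j-\phi_i)}{\cosh(\eta_j-\eta_i)-\cos(\phi_j-\phi_i)},
$$

$$
U=\tau_{01}-\tau_{20},\qquad V=\tau_{01}+\tau_{20}-\frac{2(1-2r)}r\,\tau_{12}.\tag{12}
$$

> **Result 2.** *Call an event custodial if $UV<0$ and deformed if $UV>0$. At fixed $r$ and $\mu=m_t/M\to0$, this rule fails on a single trilepton event with probability $O(\mu\ln(1/\mu))$, uniformly in the couplings and the parton densities.*

The $\tau_{ij}$ are invariant under longitudinal boosts, so we work in the $W'$ frame. With beam direction $\mathbf e$ and lepton directions $\mathbf n_i$,

$$\tau_{ij}=\mathbf e\cdot\mathbf T_{ij},\qquad \mathbf T_{ij}=\frac{\mathbf n_i\times\mathbf n_j}{1-\mathbf n_i\cdot\mathbf n_j}.$$

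Accordingly we write $U=\mathbf e\cdot\mathbf U$ and $V=\mathbf e\cdot\mathbf V$.

First take massless parents $p_i$ with exactly collinear leptons, and mark this limit by a bar. Put $x_{ij}=2p_i\cdot p_j/M^2$. Momentum conservation gives $\mathbf p_0\times\mathbf p_1=\mathbf p_1\times\mathbf p_2=\mathbf p_2\times\mathbf p_0$. So $\bar{\mathbf T}_{ij}=\mathbf C/x_{ij}$ for these three pairs, with a common vector of length $|\mathbf C|=\sqrt{x_{01}x_{12}x_{20}}$.

In the custodial model $x_{01}=r$. Writing $x=x_{20}$ and $y=x_{12}=1-r-x$, we find

$$
\bar{\mathbf U}=\frac{x-r}{rx}\,\mathbf C,\qquad
\bar{\mathbf V}=-\frac{(x-r)(x+1-r)}{rxy}\,\mathbf C .\tag{13}
$$

These vectors are antiparallel, so $\bar U\bar V<0$ almost surely. The deformed model exchanges $x_{01}$ and $x_{20}$, which reverses the sign of the product. The rule is thus exact in this limit.

Now restore the masses at fixed decay angles. In any spin state, the two-body decay of a spin-$j$ particle has an angular density at most $2j+1$ times the isotropic one. Applying this to each decay in turn, it suffices to bound the failure probability for isotropic decays. Then $x$ is uniform, and $\mathbf e$ is isotropic relative to the decay configuration. Implied constants below depend only on $r$.

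The parent energies are of order $M$, so the parent directions move by $O(\mu^2)$. A lepton emitted at angle $\theta_i^*$ in the frame of its parent top or $W_0$ makes an angle $\theta_i$ with that parent, where

$$\tan\frac{\theta_i}2=\frac{m_i}{E_i+|\mathbf p_i|}\tan\frac{\theta_i^*}2 .$$

Thus $|\mathbf n_i-\bar{\mathbf n}_i|=O(\mu Z)$, with $Z=1+\sum_i\tan(\theta_i^*/2)$. This variable is independent of $x$ and has mean $1+3\pi/2$.

The squared opening angles are comparable to the $x_{ij}$, and the derivatives of $\mathbf T_{ij}$ are $O(1/x_{ij})$. Provided $\mu Z/\sqrt{xy}$ is below a small constant,

$$|\mathbf U-\bar{\mathbf U}|=O\Big(\frac{\mu Z}x\Big),\qquad |\mathbf V-\bar{\mathbf V}|=O\Big(\frac{\mu Z}{xy}\Big).$$

For isotropic $\mathbf e$, the signs of $\mathbf e\cdot\mathbf U$ and $\mathbf e\cdot\bar{\mathbf U}$ differ with probability $\angle(\mathbf U,\bar{\mathbf U})/\pi\le|\mathbf U-\bar{\mathbf U}|/|\bar{\mathbf U}|$. The same holds for $\mathbf V$. By Eq. (13), the error probability at given $x$ and $Z$ is at most

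$$
\min\left\{1,\ \frac{c\,\mu Z}{|x-r|\sqrt{xy}}\right\}
$$

for some constant $c$. If $c$ is large enough, this also holds trivially when the proviso fails.

Since $r<1/2$, the points $x=0$, $x=r$ and $y=0$ are distinct. The integral over $x$ is therefore $O(\mu Z\ln(1/\mu))$, and averaging over $Z$ gives the stated rate.

It remains to check the labelling. For isotropic decays, the prompt lepton fails the $m_{b\ell}$ condition for a top $t$ with probability $\min\{1,m_t^2/(2t\cdot\ell_0)\}$. For either top, $t\cdot\ell_0$ is at least a constant times $M^2xw$, where $w=(1-\cos\theta_{t\ell_0})/2$ in the $W_0$ frame is uniform. Using $\min\{1,f\}\le\sqrt f$, the failure probability is $O(\mu\langle(xw)^{-1/2}\rangle)=O(\mu)$. $\square$

To compare these variables with those of Ref. [6], we need a common measure. The event number used there is $N_R=\ln R/D$, where $R$ is the odds and $D$ is the Kullback–Leibler divergence per event. In our setting $D$ is infinite, since some events are impossible in the wrong model. We use instead the probability $P_{\rm err}$ of naming the wrong model, averaged over the two models. This accounts for statistical fluctuations, including the chance of seeing no event.

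For independent Poisson counts with means $n_j$ under one hypothesis and $n'_j$ under the other, the Bhattacharyya coefficient is

$$\mathcal B=\exp\Big[-\tfrac12\sum_j\big(\sqrt{n_j}-\sqrt{n'_j}\big)^2\Big].$$

The optimal test obeys [15]

$$
\tfrac12\big(1-\sqrt{1-\mathcal B^2}\big)\le P_{\rm err}\le\tfrac12\mathcal B .\tag{14}
$$

Apply the lower bound to the bins of Ref. [6]. The two divergences satisfy

$$N(D+D')=\sum_j(n_j-n_j')\ln\frac{n_j}{n'_j}\ge4\sum_j\big(\sqrt{n_j}-\sqrt{n'_j}\big)^2 .$$

Hence $4P_{\rm err}(1-P_{\rm err})\ge e^{-N(D+D')/4}$. Let $N_R$ and $N_R'$ be the two published entries for $R=1000$. Any test based on those bins that reaches $P_{\rm err}=10^{-3}$ needs

$$
N\ge \frac{4\ln 250}{\ln 1000}\,\frac{N_RN_R'}{N_R+N_R'}\simeq3.2\,\frac{N_RN_R'}{N_R+N_R'} .\tag{15}
$$

In our tests each selected event votes for a model. Suppose a class of events gives on average $n^+$ right and $n^-$ wrong votes. We weight its votes by $\ln(n^+/n^-)$ and settle ties with a coin. This is the optimal test between the vote distribution and its mirror image, and by symmetry its two error rates are equal. Eq. (14) then gives

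$$
P_{\rm err}\le\tfrac12\exp\Big[-\sum_{\rm classes}\big(\sqrt{n^+}-\sqrt{n^-}\big)^2\Big]\equiv\tfrac12e^{-\lambda N}.\tag{16}
$$

For Result 1, $n^-=0$ and $\lambda=2g$.

For the tolerant tests, the rule is to follow any event that passes an edge, and otherwise to take the majority of the single-lepton events. Cases S and D each supply $gN$ events, so

$$
\lambda\ge g\,(p_1+p_2)+2g^2p_3\big(1-\sqrt{1-a^2}\big).\tag{17}
$$

In each case $N=\ln500/\lambda$ suffices for $P_{\rm err}\le10^{-3}$.

**Results of the analysis:** We take $m_t=173$ GeV and the benchmarks of Ref. [6], with $(M,m)$ in GeV:

$$
\text{BP1}:(3000,1500),\quad \text{BP2}:(3000,1000),\quad
\text{BP3}:(3500,1500),\quad \text{BP4}:(3500,2000).
$$

The values $k=1.1$ and $k=1.2$ allow errors of about 5% and 10%. Eq. (17) is linear in $A$, so its minimum over all couplings is at $A=\pm1$. The minimum is at $A=-1$ for BP1–BP3 and at $A=+1$ for BP4, with or without the single-lepton term. Table I lists the efficiencies there, and Table II the resulting luminosities.

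| | BP1 | BP2 | BP3 | BP4 |
|---|---|---|---|---|
| $k=1.1$ | 0.082, 0.135, 0.831 | 0.377, 0.005, 0.916 | 0.199, 0.056, 0.867 | 0.121, 0.048, 0.816 |
| $k=1.2$ | 0.045, 0.059, 0.680 | 0.314, 0, 0.838 | 0.142, 0.005, 0.745 | 0.049, 0.022, 0.626 |

*Table I. The efficiencies $p_1,p_2,p_3$ of Eqs. (9)–(11) for the least favourable $A$.*

| | BP1 | BP2 | BP3 | BP4 |
|---|---|---|---|---|
| Ref. [6]: published $N_R,\,N_R'$ for $R=1000$ | 39, 27 | 30, 15 | 47, 29 | 34, 22 |
| Bins of Ref. [6]: **necessary** $N$, Eq. (15) | 51 | 32 | 57 | 43 |
| Result 1, masses known | 0.99 | 0.99 | 0.99 | 0.99 |
| Result 1, masses unknown | 1.7 | 1.7 | 1.7 | 1.7 |
| Edges only, $k=1.1$ | 9.1 | 5.2 | 7.8 | 12 |
| Edges only, $k=1.2$ | 19 | 6.3 | 14 | 28 |
| Edges and spectator sign, $k=1.1$ | 2.2 | 1.7 | 2.0 | 2.3 |
| Edges and spectator sign, $k=1.2$ | 2.9 | 2.0 | 2.6 | 3.3 |

*Table II. Luminosity, as the expected number $N$ of trilepton cascades. The second row is necessary for $P_{\rm err}=10^{-3}$, up to the rounding of the published entries. The last six rows are sufficient.*

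For unknown masses we toss a coin unless three dilepton events are seen. With $n=2gN$ the error is $\frac12e^{-n}(1+n+n^2/2)$, which falls below $10^{-3}$ at $n=10.4$.

Result 1 lowers the required luminosity by a factor of more than 30 at every benchmark. With errors of about 10%, the combined test lowers it by a factor of at least 13. The edges alone also improve on every benchmark, and they need no input from parton densities.

Result 1 is close to optimal among tests that use only the dilepton and trilepton events defined above. For equal rates in the two models, that sample is empty with probability $e^{-(2g+1)N}$. Any such test therefore has $P_{\rm err}\ge\frac12e^{-(2g+1)N}$ and needs $N\ge0.849$. Result 1 needs $N=0.983$, which is 16% more.

**Discussions:** The results above hold at different levels of approximation.

- Result 1 is exact in $m_t$, $m_W$ and all spin correlations, but assumes narrow resonances and perfect measurement.
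- Eqs. (9)–(11) allow bounded errors. They omit corrections of order $m_t^2/m^2$, a ratio that is at most 0.03 at the benchmarks.
- Result 2 is asymptotic. It is not used in Table II, and we claim no numerical value for its error at the benchmarks.

The numbers of Ref. [6] come from simulated events, while ours include no showering or acceptance. If a fraction $\epsilon$ of our voting events survives tagging and cuts, independently of the vote, our entries are divided by $\epsilon$. At $k=1.2$ the combined test then stays below the bound (15) at every benchmark for $\epsilon\ge8\%$.

Backgrounds, and tails beyond the tolerance, add wrong votes and enter through Eq. (16). For example, suppose a background as large as the signal splits evenly between the two verdicts. It multiplies the edge term of Eq. (17) by 0.27 and the single-lepton term by 0.47. The actual acceptances and backgrounds require a detector-level study, particularly for single-lepton events.

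Like Ref. [6], we have compared one cascade with the other, although a custodial model can contain a $B$ as well as a $\chi$. With known masses, Result 1 and the edges apply to such a mixture, because they assign a charge to individual events. In the setting of Result 1, a single event assigned charge $5/3$ establishes the extended multiplet. Since the arguments use only the masses, spins and charges in Eq. (1), they also apply to composite Higgs models with the same cascades.

### References

[1] L. Randall and R. Sundrum, Phys. Rev. Lett. **83**, 3370 (1999).

[2] K. Agashe, A. Delgado, M. J. May and R. Sundrum, JHEP **08**, 050 (2003); K. Agashe, R. Contino, L. Da Rold and A. Pomarol, Phys. Lett. B **641**, 62 (2006).

[3] J. A. Cabrer, G. von Gersdorff and M. Quirós, Phys. Lett. B **697**, 208 (2011); JHEP **05**, 083 (2011).

[4] K. Agashe, S. Gopalakrishna, T. Han, G.-Y. Huang and A. Soni, Phys. Rev. D **80**, 075007 (2009).

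[5] N. Vignaroli, arXiv:1404.5558.

[6] A. M. Iyer and K. Sridhar, arXiv:1811.02231.

[7] C. Athanasiou, C. G. Lester, J. M. Smillie and B. R. Webber, JHEP **08**, 055 (2006).

[8] R. Contino and G. Servant, JHEP **06**, 026 (2008).

[9] J. Mrazek and A. Wulzer, arXiv:0909.3977.

[10] J. A. Aguilar-Saavedra, arXiv:0907.3155.

[11] H.-C. Cheng, J. F. Gunion, Z. Han and B. McElrath, arXiv:0905.1344; B. Gripaios, K. Sakurai and B. Webber, arXiv:1103.3438; D. Kim, K. T. Matchev and P. Shyamsundar, arXiv:1906.02821.

[12] W. S. Cho *et al.*, arXiv:1401.1449; B. Altunkaynak, C. Kilic and M. D. Klimek, arXiv:1611.09764.

[13] L. van den Dries, *Tame Topology and O-minimal Structures* (Cambridge University Press, 1998), Chs. 2, 3, 6 and 7.

[14] R. K. Ellis, I. Hinchliffe, M. Soldate and J. J. van der Bij, Nucl. Phys. B **297**, 221 (1988).

[15] T. Kailath, IEEE Trans. Commun. Technol. **15**, 52 (1967).
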